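\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{tha}{Theorem A}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\MD}{M_{\mathcal D}}
\newcommand{\ov}{\overline}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ze}{\zeta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\ball}{ball}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ent}{Ent}
\numberwithin{equation}{section}

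\title[Exposed points in $H^1$]{A metric description of the exposed points in $H^1$\\ with Muckenhoupt moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The problem of describing the exposed points of the unit ball in $H^1$ goes back to de Leeuw and Rudin. We solve it for all functions $f$ whose modulus is an $A_\infty$ weight. An outer function of this kind is exposed if and only if a branched continued fraction, formed from the averages of $|f|$, is infinite. We also prove that Sarason's conjecture on exposed points, which is false in general, holds in this class. The hypothesis is sharp: if one only assumes that $|f|^\be\in A_\infty$ for all $0<\be<1$, the conjecture fails, and no criterion invariant under bi-Lipschitz changes of variable exists. Finally, we extend the description to subspaces of $H^1$ with finitely many spectral gaps.
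\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\D$ be the open unit disk, $\T$ its boundary, and $m$ the normalized arc length on $\T$. We write $|A|$ for $m(A)$. As usual, $N^+$ is the Smirnov class on $\D$, its elements are identified with their boundary values, and $H^p=N^+\cap L^p(\T)$ are the Hardy spaces. For these notions, and for inner and outer functions, see \cite[Chapter II]{G}.

Let $\ball(X)$ denote the closed unit ball of a Banach space $X$. A point $x\in\ball(X)$ is {\it exposed} if some functional of norm $1$ takes the value $1$ at $x$ and nowhere else on the ball. Thus the exposed points are the unique solutions of linear extremal problems. They are always extreme, and for $X=H^1$ the extreme points were found by de Leeuw and Rudin \cite{dLR}.

\begin{tha}
The extreme points of $\ball(H^1)$ are the outer functions of norm $1$.
\end{tha}

The same paper began the study of the exposed points of $\ball(H^1)$, also known as {\it rigid} functions. Since an outer function is determined by its modulus up to a constant factor, one would like to read off from the size of $|f|$ whether $f$ is exposed. The question also arises in the theory of Toeplitz kernels \cite{Hay}, and it is equivalent to asking which spectral densities correspond to completely nondeterministic stationary processes \cite{BJH}.

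It is known that an outer function $f$ of norm $1$ is exposed if $1/f\in L^1$, and that it is not exposed if $f/(1-u)^2\in H^1$ for some nonconstant inner function $u$. Sarason \cite{Sar} conjectured that the latter is the only obstruction, and Inoue \cite{In} found a counterexample. Helson \cite{Hel} characterized the non-exposed outer functions by the presence of a factor $(u_1+u_2)^2$ with $u_1,u_2$ inner. Kapustin \cite{Kap} localized the problem and gave conditions in terms of Herglotz integrals, and Poltoratski \cite{Pol} studied it through Clark measures. The more restrictive property of being {\it strongly} exposed corresponds to the condition $|f|\in A_2$; see \cite{Ben}. For exposed points, a satisfactory description has been missing. The problem is recalled as open by Dyakonov in \cite{DAdv, DQ}, in connection with his extension \cite{DCR} of Theorem A to functions with spectral gaps.

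We solve the problem when $|f|$ satisfies any one of the Muckenhoupt conditions. Given a weight $w\in L^1$, $w\not\equiv0$, and an arc $I$, put $w(I):=\int_Iw\,dm$ and $w_I:=w(I)/|I|$. Recall that $w$ belongs to $A_\infty=\bigcup_{q<\infty}A_q$ if and only if there is $c>0$ such that
\begin{equation}\label{ainf}
|\{\ze\in I:\,w(\ze)\ge c\,w_I\}|\ge c\,|I|\qquad\text{for all arcs }I.
\end{equation}
Such weights may vanish to high order on large Cantor sets. All our measures are finite, positive and Borel. For a measure $\mu$ on $\T$ we put $\mu_I:=\mu(I)/|I|$, and $M\mu(\ze):=\sup_{I\ni\ze}\mu_I$ is its Hardy--Littlewood maximal function.

The criterion involves a tree attached to $w$. Consider the half-open dyadic arcs of $\T$. For such an arc $I$, let $\ch(I)$ be the family of maximal dyadic arcs $J\subset I$ with
$$w_J>2w_I\qquad\text{or}\qquad w_J<\tfrac12w_I.$$
We call these the {\it children} of $I$; there may be none, or infinitely many. Put
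$$\cS_0:=\{\T\},\qquad\cS_{n+1}:=\bigcup_{I\in\cS_n}\ch(I),\qquad\cS:=\bigcup_{n\ge0}\cS_n.$$
For $I\in\cS$ let $r(I):=w(I)/|I|^2$, and define
\begin{equation}\label{rec}
R_0(I):=r(I),\qquad R_{n+1}(I):=r(I)+\bigg(\sum_{J\in\ch(I)}\frac1{R_n(J)}\bigg)^{-1},
\end{equation}
where $1/0=\infty$ and $1/\infty=0$. The numbers $R_n(I)$ are nondecreasing in $n$, and we denote their limit by $R(I)$. If each vertex $I$ of the tree $\cS$ is a resistor of size $r(I)$, then \eqref{rec} expresses the series and parallel laws, and $R(\T)$ is the resistance between the root and infinity.

\begin{thm}\label{main}
Let $f\in H^1$ be an outer function with $\|f\|_1=1$, and suppose that $w:=|f|$ is in $A_\infty$. The following conditions are equivalent.
\par{\rm(i)} $f$ is an exposed point of $\ball(H^1)$.
\par{\rm(ii)} $R(\T)=\infty$.
\par{\rm(iii)} $\int_\T(M\mu)^2w\,dm=\infty$ for every nonzero singular measure $\mu$.
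\par{\rm(iv)} $f/(1-u)^2\notin H^1$ for every nonconstant inner function $u$.
\end{thm}

The equivalence of (i) and (iv) is Sarason's conjecture for this class. To illustrate the theorem, take a nonempty closed set $E\subset\T$ that is {\it porous}: for some $c>0$, every arc $I$ contains a point at distance at least $c|I|$ from $E$.

\begin{cor}\label{cap}
Let $E$ be as above, let $0<\al\le1$, and let $f$ be an outer function of norm $1$ whose modulus is comparable to $\dist(\cdot,E)^\al$. Then $f$ is exposed if and only if $E$ has zero capacity for the kernel $|\ze-\eta|^{\al-1}$ (for the logarithmic kernel, if $\al=1$).
\end{cor}

Thus a countable porous set gives an exposed point for every $\al\le1$, and the ternary Cantor set does so exactly when $\al\le1-\log2/\log3$.

Condition (iii) shows that, for $A_\infty$ moduli, being exposed is a metric property: it is preserved when $|f|$ is composed with a bi-Lipschitz homeomorphism of $\T$. We do not give a criterion for arbitrary outer functions. Our next result shows that a metric one ceases to exist just beyond $A_\infty$.

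\begin{thm}\label{sharp}
There is an outer function $f\in H^1$ of norm $1$, with $|f|^\be\in A_\infty$ for all $0<\be<1$, that has the following properties.
\par{\rm(a)} $f$ is not an exposed point of $\ball(H^1)$.
\par{\rm(b)} $f/(1-u)^2\notin H^1$ for every nonconstant inner function $u$.
\par{\rm(c)} For a suitable bi-Lipschitz homeomorphism $\ph$ of $\T$, the outer function with modulus $|f|\circ\ph$ is, once normalized, an exposed point of $\ball(H^1)$.
\end{thm}

Finally, we turn to the spaces
$$H^1_\cK:=\{f\in H^1:\,\widehat f(k)=0\text{ for all }k\in\cK\},$$
where $\cK$ is a finite set of positive integers. The extreme points of $\ball(H^1_\cK)$ were determined in \cite{DCR, DAdv}. In particular, their inner factors are Blaschke products of degree at most $\#\cK$. It was also shown in \cite{DAdv} that an extreme point $f$ with $1/f\in L^1$ is exposed.

Suppose that $f\in H^1_\cK$ and $w=|f|\in A_\infty$. For $\ze\in\T$, let $\nu(\ze)$ be the largest integer $k\ge0$ with $w/|z-\ze|^{2k}\in L^1$. (It exists because some negative power of $w$ is integrable.) Put $Z:=\{\ze:\nu(\ze)>0\}$. When $Z$ is finite and $f$ has finitely many zeros in $\D$, we form a list $a_1,\dots,a_n$ of these zeros, with multiplicities, and of the points $\ze\in Z$, each repeated $\nu(\ze)$ times. We then set
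$$\tau(z):=\prod_{j=1}^n|z-a_j|^2,\qquad z\in\T.$$

\begin{thm}\label{gaps}
Let $f\in H^1_\cK$, $\|f\|_1=1$ and $|f|\in A_\infty$. Then $f$ is an exposed point of $\ball(H^1_\cK)$ if and only if the following three conditions hold.
\par{\rm(a)} The inner factor of $f$ is a Blaschke product of degree at most $\#\cK$, and $Z$ is finite.
\par{\rm(b)} $R(I)=\infty$ for every $I\in\cS$ whose closure is disjoint from $Z$.
\par{\rm(c)} If $t\ge0$ is a trigonometric polynomial of degree at most $n$ such that $\widehat{(tf/\tau)}(k)=0$ for all $k\in\cK$, then $t$ is a constant multiple of $\tau$.
\end{thm}

Condition (c) is finite-dimensional. It is of the same type as the criterion for lacunary polynomials in \cite{DLac}.

The main point in the proof of Theorem \ref{main} is to pass from an arbitrary Smirnov function with real boundary values to a {\it positive} singular measure. We do this by combining a construction in the spirit of Frostman's lemma with the maximum principle on a Privalov-type region. The stopping-time tree and its packing estimate are familiar tools of weighted theory, and the relation between resistance and flows is Thomson's principle; see \cite[Chapter 2]{LP}.

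Section 2 contains the preliminary lemmas. Theorem \ref{main} and its corollary are proved in Section 3, Theorem \ref{sharp} in Section 4, and Theorem \ref{gaps} in Section 5.

\section{Preliminaries}

For a weight $w$, let $\cR^p(w)$ be the real vector space of the functions in $N^+\cap L^p(w)$ that are real a.e. on $\T$. The first lemma is essentially known (cf. \cite{BJH, Hel, Kap}) and needs no regularity of $|f|$.

\begin{lem}\label{real}
Let $X$ be a subspace of $H^1$, and let $f\in X$ have norm $1$ and inner factor $\Theta$. Put $w=|f|$.
\par{\rm(1)} $f$ is exposed in $\ball(X)$ if and only if every measurable function $\rho\ge0$ with $\rho f\in X$ is constant.
\par{\rm(2)} If $\rho\ge0$ and $\rho f\in H^1$, then $1+\rho=h_1^2+h_2^2$, where $h_j\in L^2(w)$ are real and $\Theta h_j\in N^+$.
\par{\rm(3)} If $f$ is outer, then it is exposed in $\ball(H^1)$ if and only if $\cR^2(w)=\R$.
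\end{lem}

\begin{proof}
By the Hahn--Banach theorem, the only functional of norm $1$ that equals $1$ at $f$ is integration against $|f|/f$. This gives (1).

For (2), write $f=\Theta F^2$ and $(1+\rho)f=\Theta_1F_1^2$, with $\Theta_1$ inner and $F,F_1$ outer. Then $k:=F_1/F$ is in $N^+\cap L^2(w)$ and $k\ov k=1+\rho=\Theta_1k^2/\Theta$. Hence $\Theta\ov k=\Theta_1k\in N^+$, and we take $h_1=\operatorname{Re}k$, $h_2=\operatorname{Im}k$.

The ``if'' part of (3) follows from (1) and (2). Conversely, if $h\in\cR^2(w)$ is nonconstant, then so is $\rho=h^2$, and $\rho f\in H^1$.
\end{proof}

In the rest of this section, $w\in A_\infty$ and $1<p<\infty$. We write $\|\cdot\|_{p,w}$ for the norm of $L^p(w)$. The signs $\lesssim$ and $\asymp$ have their usual meaning. We need the following classical facts; see \cite{CF}, \cite[Chapter VI]{G} and \cite[Chapter 7]{Gr}.

\smallskip
(W1) The measure $w\,dm$ is doubling, and $w^{-t}\in L^1$ for some $t>0$. By the Jensen and reverse H\"older inequalities,
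$$0\le\Ent(I):=\int_Iw\log\frac w{w_I}\,dm\lesssim w(I)\qquad\text{for all arcs }I.$$

(W2) For some $q>1$, we have $L^q(w)\subset L^1$ and $M$ is bounded on $L^q(w)$.

(W3) (Coifman--Fefferman.) The conjugate function of a smooth $\psi$ satisfies $\|\widetilde\psi\|_{p,w}\lesssim\|M\psi\|_{p,w}$.
\smallskip

Let $P$ be the Poisson integral and $\MD$ the dyadic maximal operator. Put
$$H_\mu(z):=\int_\T\frac{\ze+z}{\ze-z}\,d\mu(\ze),\qquad h^*(\ze):=\sup\{|h(z)|:\,|z-\ze|<20(1-|z|)\}.$$
Finally, let $\cM^p(w)$ be the set of nonzero singular measures $\mu$ with $M\mu\in L^p(w)$.

\begin{lem}\label{max}
{\rm(1)} Let $h\in N^+\cap L^p(w)$, $s:=p/q$ and $g:=(M[(h^*)^s])^{1/s}$. Then $h\in H^s$ and $\|h^*\|_{p,w}+\|g\|_{p,w}\lesssim\|h\|_{p,w}$.
\par{\rm(2)} For every measure $\mu$, we have $\|\MD\mu\|_{p,w}\asymp\|M\mu\|_{p,w}\asymp\|H_\mu\|_{p,w}$.
\end{lem}

\begin{proof}
Since $|h|^s\in L^q(w)\subset L^1$, we have $h\in H^s$. Thus $|h|^s\le P[|h|^s]$ in $\D$, and $(h^*)^s\lesssim M(|h|^s)$. Two applications of (W2) prove (1).

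An arc $I$ is covered by at most two dyadic arcs $Q$ with $|I|\le|Q|<2|I|$. Therefore $\{M\mu>4t\}$ is covered by the triples of the maximal dyadic arcs $Q$ with $\mu_Q>t$. Doubling now gives the first equivalence in (2). Next, the functions $\psi_r(\ze):=P\mu(r\ze)$ satisfy $M\psi_r\lesssim M\mu$. So (W3) and Fatou's lemma yield $\|H_\mu\|_{p,w}\lesssim\|M\mu\|_{p,w}$. The reverse estimate follows from (1), since $H_\mu\in N^+$ and $M\mu\lesssim H_\mu^*$.
\end{proof}

\begin{lem}\label{limit}
Suppose that integrable functions $\psi_n\ge0$ vanish off a closed set $K\subset\T$ and satisfy
$$\inf_n\|\psi_n\|_1>0,\qquad\sup_n\|\MD\psi_n\|_{p,w}<\infty,\qquad\|\psi_n\|_{p,w}\to0.$$
Then $K$ supports a measure from $\cM^p(w)$.
\end{lem}

\begin{proof}
Since $\|\psi_n\|_1\le\MD\psi_n$, we may assume that the measures $\mu_n=\psi_n\,dm$ converge weak-star. The limit $\mu$ is nonzero and supported on $K$. Let $W$ be outer with $|W|^p=w$. By Lemma \ref{max}, the functions $H_{\mu_n}W$ are bounded in $H^p$. They tend to $H_\mu W$ pointwise in $\D$, and hence weakly in $H^p$. Thus $H_{\mu_n}\to H_\mu$ weakly in $L^p(w)$. Since $\operatorname{Re}H_{\mu_n}=\psi_n$ on $\T$, we get $\operatorname{Re}H_\mu=0$ a.e., so $\mu$ is singular. By Lemma \ref{max} again, $M\mu\in L^p(w)$.
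\end{proof}

For $I\in\cS$, let $\cC(I)$ be the set of dyadic arcs $Q\subset I$ that lie in no child of $I$. Then
\begin{equation}\label{corona}
\tfrac12w_I\le w_Q\le2w_I\quad(Q\in\cC(I)),\qquad w_J\asymp w_I\quad(J\in\ch(I)).
\end{equation}
The second relation follows from the first by doubling, because the dyadic parent of $J$ is in $\cC(I)$. A {\it flow} is a function $\theta:\cS\to[0,\infty)$ such that
\begin{equation}\label{kirch}
\theta(I)=\sum_{J\in\ch(I)}\theta(J)
\end{equation}
for all $I\in\cS$. Its {\it $p$-energy} is
$$\cE_p(\theta):=\sum_{I\in\cS}\left(\frac{\theta(I)}{|I|}\right)^pw(I).$$
In particular, $\cE_2(\theta)=\sum r(I)\theta(I)^2$.

\begin{lem}\label{thomson}
Let $I\in\cS$. Then $R(I)<\infty$ if and only if there is a flow $\theta$ with $\theta(I)>0$ and $\cE_2(\theta)<\infty$. In that case $\theta$ may be chosen to vanish on the arcs disjoint from $I$.
\end{lem}

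\begin{proof}
Consider functions $\theta\ge0$, defined on $I$ and on the first $n$ generations of its descendants, that satisfy $\theta(I)=1$ and obey \eqref{kirch} except in the last generation. The least $2$-energy of such a function is $R_n(I)$, the value $\infty$ meaning that there is none. This follows by induction, since the minimum of $\sum c_Jx_J^2$ subject to $\sum x_J=1$ is $(\sum1/c_J)^{-1}$. The ``if'' part is now clear.

If $R(I)<\infty$, take minimizers $\theta_n$ and pass to a pointwise convergent subsequence. The limit $\theta$ has energy at most $R(I)$. For $Q\in\cS$, \eqref{corona} gives $\sum_{J\in\ch(Q)}1/r(J)\lesssim|Q|/w_Q<\infty$. By the Cauchy--Schwarz inequality, the series $\sum_{J\in\ch(Q)}\theta_n(J)$ therefore converge uniformly in $n$, and \eqref{kirch} survives in the limit. We extend $\theta$ by $1$ to the ancestors of $I$, and by $0$ elsewhere.
\end{proof}

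We also record the dyadic embedding theorem. If a family $\mathcal F$ of dyadic arcs satisfies
\begin{equation}\label{pack}
\sum_{J\in\mathcal F,\ J\subset I}w(J)\le Cw(I)\qquad(I\in\mathcal F),
\end{equation}
then
\begin{equation}\label{embed}
\sum_{I\in\mathcal F}\mu_I^p\,w(I)\le C\|\MD\mu\|_{p,w}^p.
\end{equation}
Indeed, grouping arcs under maximal ones shows that $\sum_{I\in\mathcal F,\,\mu_I>t}w(I)\le Cw(\{\MD\mu>t\})$, and one integrates against $pt^{p-1}dt$.

\section{Proofs of Theorem \ref{main} and Corollary \ref{cap}}

The proof of the theorem takes four steps. In the first three, $w\in A_\infty$ and $1<p<\infty$ are arbitrary.

\medskip{\it Step 1. If $h\in\cR^p(w)$ has no analytic continuation to a point $\ze_0\in\T$, then every neighborhood of $\ze_0$ supports a measure from $\cM^p(w)$.}

\smallskip Let $s$ and $g$ be as in Lemma \ref{max}. Then $g\in L^p(w)$ and $g\ge g_0:=\|h^*\|_s>0$ everywhere. As $h^*$ is finite a.e., we can choose an open arc $\Gamma\ni\ze_0$, with $|\Gamma|\le\frac12$ and with closure in the given neighborhood, such that $h^*\le b<\infty$ at both its endpoints. For $n\ge b$, consider the open set
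$$\Omega_n:=\{\ze\in\Gamma:\,h^*(\ze)>n\}.$$
It is the disjoint union of the maximal dyadic arcs $J_1,J_2,\dots$ contained in it.

Put $\kappa(Q):=|Q|\inf_Qg$ for dyadic $Q$. We choose masses $c_1,c_2,\ldots\ge0$ one after another, taking $c_i$ as large as possible subject to
\begin{equation}\label{greedy}
\sum_{l\le i,\ J_l\subset Q}c_l\le\kappa(Q)\qquad\text{for all dyadic }Q\supset J_i.
\end{equation}
Let $\psi_n:=\sum_ic_i|J_i|^{-1}1_{J_i}$ and $\eps_n:=\|\psi_n\|_1$. A dyadic arc either contains some $J_i$, or lies in some $J_i$, or misses $\Omega_n$. Hence \eqref{greedy} gives $\MD\psi_n\le g$. In particular, $\psi_n\le g1_{\Omega_n}$, and so $\|\psi_n\|_{p,w}\to0$. If $\liminf\eps_n>0$, then Lemma \ref{limit} provides the required measure on $\ov\Gamma$.

Assume then that $\eps_n\to0$ along a subsequence, to which we restrict $n$. We shall reach a contradiction by continuing $h$ across $\Gamma$.

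For each $i$, equality holds in \eqref{greedy} for some $Q\supset J_i$, and then $\int_Q\psi_n\,dm=\kappa(Q)$. Let $Q_1,Q_2,\dots$ be the maximal arcs among those so obtained, and put $g_j:=\inf_{Q_j}g$. These arcs are disjoint and cover $\Omega_n$, so
\begin{equation}\label{content}
\sum_{j\ge1}g_j|Q_j|=\eps_n,\qquad|Q_j|\le\eps_n/g_0.
\end{equation}
We take $n$ so large that $\eps_n/g_0\le\frac16$. The mean of $(h^*)^s$ over the triple of $Q_j$ is at most $g_j^s$. Hence each of the two arcs of length $|Q_j|$ adjacent to $Q_j$ has an interior point where $h^*\le3^{1/s}g_j$. Let $U_j\supset Q_j$ be the open arc between these two points, so that $|U_j|\le3|Q_j|$.

For an open arc $U$ with $|U|\le\frac12$, let
$$S(U):=\{r\ze:\,\ze\in U,\ 1-|U|<r<1\},\qquad\gamma(U):=\D\cap\partial S(U).$$
On $\gamma(U)$, the modulus of $h$ is bounded by the larger of the values of $h^*$ at the endpoints of $U$. Also, $P[1_U]$ and $P[1_{\T\setminus U}]$ are bounded below on $\gamma(U)$ by an absolute constant $c>0$. Put
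$$V:=\frac bc\,P[1_{\T\setminus\Gamma}],\qquad V_n:=\frac{3^{1/s}}c\sum_{j\ge1}g_jP[1_{U_j}].$$
By \eqref{content}, $V_n$ is a nonnegative harmonic function with $V_n(0)\lesssim\eps_n$. By construction, $|h|\le V$ on $\gamma(\Gamma)$, and $|h|\le V_n$ on each $\gamma(U_j)$. Now set
$$D_n:=S(\Gamma)\setminus\bigcup_jS(U_j).$$
Since $\sum|U_j|<\infty$, the family $\{S(U_j)\}$ is locally finite in $\D$. Therefore
\begin{equation}\label{bdry}
|h|\le V+V_n\qquad\text{on }\D\cap\partial D_n.
\end{equation}

We claim that $|h|\le n$ on $D_n$. Let $z=r\ze\in D_n$. If $\ze\notin\Omega_n$, then $|h(z)|\le h^*(\ze)\le n$. Otherwise $\ze\in J_i\subset Q_j$ for some $i$ and $j$. Since $z\notin S(U_j)$, we have $1-r\ge|U_j|\ge|J_i|$. The dyadic parent of $J_i$ is not contained in $\Omega_n$, so it contains a point $\ze'$ that either lies in $\Gamma\setminus\Omega_n$ or is an endpoint of $\Gamma$. In both cases $h^*(\ze')\le n$. As $|z-\ze'|\le(1+4\pi)(1-r)$, the claim follows.

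Define $\Psi:=(|\operatorname{Im}h|-V-V_n)^+$ on $D_n$, and $\Psi:=0$ on $\D\setminus D_n$. By \eqref{bdry}, $\Psi$ is continuous and subharmonic in $\D$, and by the claim it is bounded. Its radial limits vanish a.e., since $0\le\Psi\le|\operatorname{Im}h|$. Thus $\Psi\equiv0$, that is,
$$|\operatorname{Im}h|\le V+V_n\qquad\text{on }D_n.$$
Let $n\to\infty$. By \eqref{content}, each point of $S(\Gamma)$ eventually belongs to $D_n$, and $V_n\to0$ pointwise by Harnack's inequality. So $|\operatorname{Im}h|\le V$ on $S(\Gamma)$, and $\operatorname{Im}h$ tends to $0$ at every point of $\Gamma$. By the reflection principle, $h$ extends analytically across $\Gamma$. This is the desired contradiction.

\medskip{\it Step 2. If $\mu\in\cM^p(w)$, then $\theta(I):=\mu(I)$ is a flow of finite $p$-energy.}

\smallskip Fix $I\in\cS$, and let $I^\circ$ be the part of $I$ not covered by its children. To prove \eqref{kirch}, we must show that $\mu(I^\circ)=0$. Since $\mu$ is singular, its averages over the dyadic arcs containing $\ze$ are unbounded for $\mu$-a.e. $\ze$. So, for $t>\mu_I$, the maximal arcs $Q\in\cC(I)$ with $\mu_Q>t$ cover $\mu$-almost all of $I^\circ$. By maximality and \eqref{corona}, each of them satisfies $\mu(Q)\le2t|Q|\le4t\,w(Q)/w_I$. Consequently,
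$$\mu(I^\circ)\le\frac{4t}{w_I}\,w(\{M\mu>t\}),$$
and the right-hand side tends to $0$ as $t\to\infty$.

In view of \eqref{embed}, it remains to check \eqref{pack} for $\cS$. Let $\chi$ equal $w_J/w_I$ on each child $J$ of $I$, and $w/w_I$ on $I^\circ$. The mean of $\chi$ over $I$ is $1$. The function $x\log x-x+1$ is nonnegative, and it is at least $x/6$ when $x\notin(\frac12,2)$. Therefore
$$\Ent(I)-\sum_{J\in\ch(I)}\Ent(J)=w_I\int_I(\chi\log\chi-\chi+1)\,dm\ge\frac16\sum_{J\in\ch(I)}w(J).$$
Iterating, we see that the sum of $w(J)$ over all the descendants $J$ of $I$ is at most $6\Ent(I)$. Now \eqref{pack} follows from (W1).

\medskip{\it Step 3. If $\theta$ is a nonzero flow of finite $p$-energy, then $\cM^p(w)\ne\emptyset$. If $\theta$ vanishes on the arcs disjoint from some $I_0\in\cS$, then $\ov{I_0}$ supports a measure from $\cM^p(w)$.}

\smallskip Put
$$\psi_n:=\sum_{J\in\cS_n}\frac{\theta(J)}{|J|}1_J,\qquad v^I:=\sum_{J\in\ch(I)}\frac{\theta(J)}{|J|}1_J\quad(I\in\cS).$$
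Then $\|\psi_n\|_1=\theta(\T)>0$ and $\sum_n\|\psi_n\|^p_{p,w}=\cE_p(\theta)<\infty$. Under the additional hypothesis, $\psi_n$ vanishes off $I_0$ for large $n$. By Lemma \ref{limit}, we need only bound $\|\MD\psi_n\|_{p,w}$.

Let $M_I$ be the maximal operator over the arcs of $\cC(I)$. A dyadic arc $Q$ that lies in no member of $\cS_n$ belongs to $\cC(I)$ for some $I\in\cS_k$ with $k<n$. Each child of $I$ is then contained in $Q$ or disjoint from it, and \eqref{kirch} gives $\int_Q\psi_n\,dm=\int_Qv^I\,dm$. It follows that
$$(\MD\psi_n)^p\le\psi_n^p+\sum_{I\in\cS}(M_Iv^I)^p.$$
Each set $\{M_Iv^I>t\}$ is a disjoint union of arcs from $\cC(I)$, so its $w$-measure is at most $2w_I$ times its length. Using the unweighted maximal theorem and then \eqref{corona}, we obtain
$$\|M_Iv^I\|^p_{p,w}\lesssim w_I\|v^I\|_p^p\lesssim\sum_{J\in\ch(I)}\left(\frac{\theta(J)}{|J|}\right)^pw(J).$$
Summation over $I$ yields $\|\MD\psi_n\|^p_{p,w}\lesssim\cE_p(\theta)$.

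\medskip{\it Step 4.} Now let $p=2$ and $w=|f|$. A function of $\cR^2(w)$ that is analytic on $\ov\D$ is constant. Thus, by Step 1, $\cR^2(w)\ne\R$ implies $\cM^2(w)\ne\emptyset$. Conversely, if $\mu\in\cM^2(w)$, then $iH_\mu$ is a nonconstant element of $\cR^2(w)$ by Lemma \ref{max}. Together with Lemma \ref{real}, this proves that (i) is equivalent to (iii). The equivalence of (ii) and (iii) follows from Steps 2 and 3 and Lemma \ref{thomson}.

Finally, if $u$ is a nonconstant inner function, then
\begin{equation}\label{clark}
\frac2{1-u}=1+H_\mu+ic
\end{equation}
for some $c\in\R$ and some nonzero singular measure $\mu$. Every such $\mu$ arises in this way. Since $1-u$ is outer, $f/(1-u)^2$ is in $H^1$ exactly when $H_\mu\in L^2(w)$. By Lemma \ref{max}, (iii) and (iv) are therefore equivalent. \qed

\medskip\noindent{\it Remark.} The same argument shows, for $1<p<\infty$ and $w\in A_\infty$, that $L^p(w)$ contains a nonconstant real Smirnov function if and only if $\cS$ carries a nonzero flow of finite $p$-energy. For these weights, this answers the $L^p$ version of the problem, which was considered in \cite{Kap}.

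\medskip\noindent{\it Proof of Corollary \ref{cap}.} Let $w\asymp\dist(\cdot,E)^\al$, where for the moment $\al>0$ is arbitrary. Porosity implies that $|E|=0$, that \eqref{ainf} holds, and that $w(Q)\asymp|Q|^{1+\al}$ for the arcs $Q$ meeting $E$. Moreover,
\begin{equation}\label{onE}
\text{every }\mu\in\cM^2(w)\text{ is supported on }E.
\end{equation}
Indeed, let $\mu'$ be the restriction of $\mu$ to a closed arc disjoint from $E$. Then $M\mu'\in L^2(\T)$, so $H_{\mu'}\in H^2$. Hence $\mu'$ is absolutely continuous as well as singular, and $\mu'=0$.

The dyadic arcs meeting $E$ satisfy \eqref{pack}. For $\mu$ supported on $E$, we combine \eqref{embed} with the trivial bound $(\MD\mu)^2\le\sum_Q\mu_Q^21_Q$ to get
$$\|M\mu\|_{2,w}^2\asymp\sum_Q\mu(Q)^2|Q|^{\al-1}\asymp\sum_{n\ge0}2^{n(1-\al)}(\mu\times\mu)\{(\ze,\eta):|\ze-\eta|\le2^{-n}\}.$$
For $\al\le1$, the last sum converges exactly when $\mu$ has finite energy for the kernel in the statement. It remains to use condition (iii) of Theorem \ref{main}. \qed

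\section{Proof of Theorem \ref{sharp}}

We add tall spikes to a power of the distance from a Cantor set. A function of $\cR^2(w)$ must almost vanish at the spikes, and the position of the spikes then dictates how fast it grows.

We identify $\D$ with the upper half-plane by the map $z\mapsto(i-z)/(i+z)$. All the weights below equal $1$ off $[-6,2]$, and on bounded sets $m$ is comparable to length. We fix $\la\in(0,\frac1{100}]$, small enough for the estimates that follow, and define $\al>1$ by
$$\la^{\al-1}=\tfrac19.$$
The letter $C$ denotes {\it absolute} constants. The constants implicit in $\lesssim$ may depend on $\la$ and on the function considered.

\medskip{\it Step 1. The weights.} For an interval $I=[a,a+\ell]$, also written $[a_I,a_I+\ell_I]$, put
$$I':=[a,a+\la\ell],\qquad I'':=[a+\ell-\la\ell,a+\ell].$$
Starting from $\cI_0=\{[0,1]\}$ and iterating, we obtain families $\cI_n$ of $2^n$ {\it basic intervals} of length $\la^n$. They shrink to a porous Cantor set $E$. Let $d:=\min(1,\dist(\cdot,E))$, so that $d^\al\in A_\infty$. Whenever $I\in\cI_n$, we write $a=a_I$ and $\ell=\la^n$.

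Distinct members of $\cI_n$ are at least $98\la^n$ apart. Hence the {\it windows}
$$\Delta_I:=[a-6\ell,\,a-\ell/10]$$
are pairwise disjoint, and $\dist(x,E)=a-x$ on $\Delta_I$. Given numbers $y=(y_I)$ in $[\frac12,5]$, put
$$s_I:=a-y_I\ell,\qquad G_I:=[s_I-\ell/4,\,s_I+\ell/4]\subset\Delta_I.$$
Let $\delta_n:=(\ell/4)\exp(-4^{-n}\ell^{-1-\al})$, and define
$$\sigma(x):=\frac{\ell}{4\max(|x-s_I|,\delta_n)}\qquad(x\in G_I,\ I\in\cI_n).$$
Elsewhere set $\sigma:=1$. Our weight is $w_y:=d^\al\sigma\ge d^\al$. The integral of $w_y$ over $G_I$ is comparable to $4^{-n}$. Thus $w_y$ and $\log w_y$ are integrable. Moreover, if $h\in L^2(w_y)$ is continuous off $E$, and $x_I$ is a point of $G_I$ where $|h|$ is least, then
\begin{equation}\label{spike}
\sum_{I\in\cI_n}|h(x_I)|^2\lesssim4^n.
\end{equation}

Let us verify \eqref{ainf} for $w_y^\be$, where $0<\be<1$. It suffices to consider intervals $J\subset[-10,10]$. Let $L$ be the length of $J$, and suppose first that $\dist(J,E)\le100L$. Then $d\lesssim L$ on $J$, and each $G_I$ meeting $J$ has length $\lesssim L$. Since $\int_{G_I}\sigma^\be\,dx\lesssim\ell/(1-\be)$, the mean of $w_y^\be$ over $J$ is $\lesssim L^{\al\be}/(1-\be)$. By porosity, $w_y^\be\gtrsim L^{\al\be}$ on a fixed proportion of $J$.

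If $\dist(J,E)>100L$, then $d$ is comparable to a constant on $J$, and $J$ either misses every $G_I$ or lies in one window. On a window, $\sigma^\be$ is a multiple of the $A_1$ weight $|x-s_I|^{-\be}$, truncated from above and below. Its mean over $J$ is therefore at most a constant, depending only on $\be$, times its infimum. So $w_y^\be\in A_\infty$.

\medskip{\it Step 2. A local expansion.} Let $h$ be holomorphic on $(\C\cup\{\infty\})\setminus E$ with $h(\infty)=0$. For a basic interval $J$, put
$$h_J(z):=\frac1{2\pi i}\oint\frac{h(t)}{z-t}\,dt,\qquad\vartheta(J):=\frac1{2\pi i}\oint h(t)\,dt,$$
where the contour surrounds $E\cap J$ but not $z$ or the rest of $E$. Note that $\vartheta(J)=\vartheta(J')+\vartheta(J'')$. Suppose that numbers $B(J)$ satisfy
\begin{equation}\label{mono}
|\vartheta(J)|\le CB(J),\qquad\left|h_J(z)-\frac{\vartheta(J)}{z-a_J}\right|\le\frac{CB(J)\ell_J}{|z-a_J|^2}\quad\text{if }|z-a_J|\ge6\ell_J.
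\end{equation}
In particular, $|h_J(z)|\le CB(J)/|z-a_J|$ for such $z$.

For $I\in\cI_n$ and $0\le j<n$, let $I_j$ be the sibling of the member of $\cI_{n-j}$ that contains $I$. By Cauchy's formula,
\begin{equation}\label{split}
h=h_I+\sum_{j<n}h_{I_j}=h_{I'}+h_{I''}+\sum_{j<n}h_{I_j}.
\end{equation}
Suppose that $z=a+\ell\xi$ satisfies $\ell/10\le\dist(z,I)\le6\ell$. Then $|z-a_{I_j}|\ge\frac12\la^{n-j-1}$, and \eqref{mono} applies to all the terms on the right of \eqref{split}. Since $a_{I''}$ differs from $a+\ell$ by $\la\ell$, we obtain
\begin{equation}\label{local}
\left|\ell h(z)-\frac{\vartheta(I')}\xi-\frac{\vartheta(I'')}{\xi-1}\right|\le C\la e(I),
\end{equation}
where
$$e(I):=B(I')+B(I'')+\sum_{j<n}\la^jB(I_j).$$

\medskip{\it Step 3. Construction of $f$ and proof of {\rm(a)}.} Prescribe
$$\vartheta([0,1])=1,\qquad\vartheta(I')=-\vartheta(I),\qquad\vartheta(I'')=2\vartheta(I).$$
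The sums of $|\vartheta(I)|$ and of $\vartheta(I)^2$ over $\cI_n$ are $3^n$ and $5^n$, respectively. Put $h^{(n)}(z):=\sum_{I\in\cI_n}\vartheta(I)/(z-a_I)$. Then
$$|h^{(n+1)}(z)-h^{(n)}(z)|\le2(3\la)^n\dist(z,E)^{-2}.$$
So $h^{(n)}$ converges off $E$ to a holomorphic function $h$, real on $\R\setminus E$, with
$$|h(z)-1/z|\le3\dist(z,E)^{-2}.$$
On the disk, this gives $|h(r\ze)|\lesssim d(\ze)^{-2}$. Some negative power of $d$ is integrable, so $h\in N^+$.

By self-similarity, $h_J(z)=\vartheta(J)\ell_J^{-1}h((z-a_J)/\ell_J)$. Thus the notation agrees with Step 2, and \eqref{mono} holds with $B=|\vartheta|$. As $|\vartheta(I_j)|\le2|\vartheta(I)|$, estimate \eqref{local} becomes
\begin{equation}\label{model}
\left|\frac{\ell h(z)}{\vartheta(I)}-\frac{\xi+1}{\xi(\xi-1)}\right|\le C\la.
\end{equation}
For small $\la$, it follows that $h$ changes sign between $\xi=-\frac32$ and $\xi=-\frac12$. Choose $y_I\in[\frac12,\frac32]$ so that $h(s_I)=0$. Let $f$ be the outer function of norm $1$ whose modulus is proportional to the resulting weight $w_y$.

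We claim that $h\in L^2(w_y)$. Given $x\in[-6,2]\setminus E$, take the least $n\ge0$ with $\dist(x,E)\ge6\la^n$, and let $I\in\cI_n$ contain a point of $E$ nearest to $x$. Then $|x-a_I|\ge6\la^n$ and $|x-a_{I_j}|\ge49\la^{n-j}$. Hence $|h(x)|\lesssim|\vartheta(I)|/\ell$, by \eqref{mono} and \eqref{split}. The points $x$ assigned to $I$ form a set of length $\lesssim\ell$, on which $d\lesssim\ell$. They contribute $\lesssim\vartheta(I)^2\ell^{\al-1}$ to the integral of $h^2d^\al$.

On $G_I$, \eqref{model} and Cauchy's estimate give $|h(x)|\lesssim|\vartheta(I)|\ell^{-2}|x-s_I|$. So the integral of $h^2w_y$ over $G_I$ is also $\lesssim\vartheta(I)^2\ell^{\al-1}$. Altogether,
$$\int h^2w_y\,dm\lesssim1+\sum_{n\ge0}5^n9^{-n}<\infty.$$
Thus $h$ is a nonconstant element of $\cR^2(w_y)$, and (a) follows from Lemma \ref{real}.

\medskip{\it Step 4. Proof of {\rm(b)}.} If (b) fails, then \eqref{clark} provides a nonzero singular measure $\mu$ with $H_\mu\in L^2(w_y)\subset L^2(d^\al)$. By Lemma \ref{max} and \eqref{onE}, $\mu$ is supported on $E$. On the line, the function $k=iH_\mu$ has the form
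$$k(x)=c+\int_E\frac{d\mu_1(t)}{t-x},$$
with $\mu_1$ a nonzero positive measure. Take the points $x_I$ from \eqref{spike}, applied to $k$, and choose $I\in\cI_n$ with $\mu_1(I)\ge2^{-n}\mu_1(E)$. The points $x_I$ and $x_{I'}$ lie in the same component of $\R\setminus E$, and $x_{I'}-x_I\ge\ell/10$. The integrand below is therefore positive on $E$, and
$$k(x_{I'})-k(x_I)=\int_E\frac{(x_{I'}-x_I)\,d\mu_1(t)}{(t-x_I)(t-x_{I'})}\gtrsim\frac{\mu_1(I)}\ell\gtrsim(2\la)^{-n}.$$
By \eqref{spike}, the left-hand side is $\lesssim2^n$. This is impossible for large $n$.

\medskip{\it Step 5. Proof of {\rm(c)}.} Let $w_5$ be the weight obtained by taking all $y_I$ equal to $5$. Define $\ph$ to be the identity off the windows. On $\Delta_I$, let $\ph$ fix the endpoints, translate the interval $G_I$ of $w_5$ onto the interval $G_I$ of $w_y$, and be affine on the two remaining pieces. The slopes lie between positive absolute constants. So $\ph$ is bi-Lipschitz and $w_y\circ\ph\asymp w_5$. By Lemma \ref{real}, it suffices to prove that $\cR^2(w_5)=\R$.

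Let now $h$ be any function in $\cR^2(w_5)\subset\cR^2(d^\al)$. By Step 1 of Section 3, \eqref{onE} and reflection, $h$ is holomorphic on $(\C\cup\{\infty\})\setminus E$. Subtracting a real constant, we assume that $h(\infty)=0$. Let $\vartheta$ be associated with $h$ as in Step 2.

A hyperbolic geodesic lies in the union of the nontangential regions at its two endpoints. By this and by symmetry, $|h|\le h^*(a-\varrho)+h^*(a+\varrho)$ on the circle $|z-a|=\varrho$, for $I\in\cI_n$ and $\varrho\in[2\ell,3\ell]$. Averaging over $\varrho$, we find $\varrho_I\in[2\ell,3\ell]$ such that the number
$$B(I):=\ell\max\{|h(z)|:\,|z-a|=\varrho_I\}$$
satisfies
$$B(I)^2\ell^{\al-1}\lesssim\int_{2\ell\le|x-a|\le3\ell}(h^*)^2d^\al\,dx.$$
Integration over these circles shows that \eqref{mono} holds. Let $b_n$, $t_n$ and $e_n$ be the $\ell^2$ norms of $B$, $\vartheta$ and $e$ over $\cI_n$. For fixed $n$ the domains of integration above are disjoint, and $h^*\in L^2(d^\al)$ by Lemma \ref{max}. Hence
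\begin{equation}\label{apriori}
t_n\le Cb_n\lesssim3^n.
\end{equation}
Each member of $\cI_{n-j}$ occurs as $I_j$ for $2^j$ intervals $I\in\cI_n$, so
\begin{equation}\label{en}
e_n\le2b_{n+1}+\sum_{j<n}(\sqrt2\la)^jb_{n-j}.
\end{equation}

We use \eqref{local} twice. On the circle $|z-a|=\varrho_I$, it gives
\begin{equation}\label{bn}
b_n\le2t_{n+1}+C\la e_n.
\end{equation}
At the point $z=x_I$ from \eqref{spike}, we have $-\frac{21}4\le\xi\le-\frac{19}4$ and
$$\frac{\vartheta(I')}\xi+\frac{\vartheta(I'')}{\xi-1}=\frac1\xi\left(\vartheta(I)+\frac{\vartheta(I'')}{\xi-1}\right).$$
Together with \eqref{spike}, this gives
\begin{equation}\label{tn}
t_n\le\tfrac15t_{n+1}+C\la e_n+A(2\la)^n,
\end{equation}
where $A$ does not depend on $n$.

Fix $\eps>0$, and put
$$\omega_n:=2^{-n}+\eps3^n,\qquad X:=\sup_nb_n/\omega_n,\qquad Y:=\sup_nt_n/\omega_n.$$
Both suprema are finite by \eqref{apriori}. Since $\omega_{n+1}\le3\omega_n$ and $\omega_{n-j}\le2^j\omega_n$, \eqref{en} yields $e_n\le8X\omega_n$. Then \eqref{bn} and \eqref{tn} imply
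$$X\le6Y+C\la X,\qquad Y\le\tfrac35Y+C\la X+A.$$
If $\la$ is below a suitable absolute constant, we conclude that $X\le12Y$ and $Y\le5A$. The last bound does not depend on $\eps$, so $t_n\le5A\,2^{-n}$.

For every basic interval $I$ and all large $n$, the additivity of $\vartheta$ gives $|\vartheta(I)|\le2^{n/2}t_n$, which tends to $0$. Thus $Y=0$. Hence $X=0$ and $h\equiv0$, as required. \qed

\section{Proof of Theorem \ref{gaps}}

We put $w=|f|$ and let $\Theta$ be the inner factor of $f$.

\medskip{\it Step 1. Necessity.} Suppose that $f$ is exposed. Then it is extreme, and the assertion about $\Theta$ in (a) follows from \cite[Theorem 1.1]{DCR}.

Next, $\cR^2(w)$ is finite-dimensional. Otherwise it would contain a function $h\not\equiv0$ with a zero of order greater than $\max(\cK\cup\{0\})$ at the origin. Then $h^2f\in H^1_\cK$, with $h^2\ge0$ nonconstant, contrary to Lemma \ref{real}.

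Mutually singular measures $\mu\in\cM^2(w)$ give linearly independent functions $iH_\mu\in\cR^2(w)$. So $\cM^2(w)$ contains no infinite family of mutually singular measures. The point mass at $\ze$ belongs to $\cM^2(w)$ exactly when $\ze\in Z$. Hence $Z$ is finite, and (a) holds.

If (b) failed, Lemma \ref{thomson} and Step 3 of Section 3 would give a measure $\mu\in\cM^2(w)$ supported off $Z$. Such a measure has no atoms, so it splits into infinitely many mutually singular nonzero parts. All of them belong to $\cM^2(w)$, a contradiction.

Finally, $z^n\tau=\prod_j(z-a_j)(1-\ov a_jz)$ on $\T$, and $f/(z^n\tau)\in N^+\cap L^1=H^1$. If $t$ is as in (c), it follows that $tf/\tau\in H^1_\cK$. By Lemma \ref{real}, $t/\tau$ is constant.

\medskip{\it Step 2. Sufficiency.} Assume (a), (b) and (c). We first show that every $\mu\in\cM^2(w)$ is supported on $Z$. By Step 2 of Section 3, $\mu$ defines a flow of finite energy. In particular, for each $k$ it is carried by the arcs of $\cS_k$, whose lengths are at most $2^{-k}$. If $\mu(\T\setminus Z)>0$, then $\mu(I)>0$ for some $I\in\cS$ whose closure misses $Z$. Lemma \ref{thomson} then gives $R(I)<\infty$, contrary to (b).

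By Step 1 of Section 3 and reflection, every $h\in\cR^2(w)$ is therefore holomorphic on $(\C\cup\{\infty\})\setminus Z$. Since $h\in H^s$ for some $s>0$, the function $|h|^s$ is area-integrable on both sides of $\T$. By subharmonicity, $|h(z)|^s\lesssim|z-\ze|^{-2}$ near each $\ze\in Z$. So $h$ is rational.

More generally, let $h\in L^2(w)$ be real, with $\Theta h\in N^+$. Then $h$ extends meromorphically to $\D$. Let $\Pi$ be the sum of its principal parts at the zeros of $\Theta$. We have $h-\Pi\in N^+$ and, on the circle, $\ov\Pi\in H^\infty$. Thus $h-\Pi-\ov\Pi\in\cR^2(w)$, and $h$ is again rational.

Now let $\rho\ge0$ and $\rho f\in H^1_\cK$. By part (2) of Lemma \ref{real} and what we have just proved, $\rho$ is rational. Its poles in $\D$, counted with multiplicities, are among the zeros of $f$. A pole at $\ze\in\T$ has even order because $\rho\ge0$, and this order is at most $2\nu(\ze)$ because $\rho w\in L^1$.

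Consequently, the rational function $t:=\rho\tau$ has no poles in $\ov\D$, except possibly one of order at most $n$ at the origin. Being nonnegative on $\T$, it is a trigonometric polynomial of degree at most $n$. Since $tf/\tau=\rho f\in H^1_\cK$, condition (c) shows that $\rho$ is constant. By Lemma \ref{real}, $f$ is exposed. \qed

\end{document}
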